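\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage{hyperref}
\setlist{noitemsep,topsep=2pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Holant}{\operatorname{Holant}}
\newcommand{\PlHolant}{\operatorname{Pl-Holant}}
\newcommand{\AD}{\operatorname{AD}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\SP}{\ensuremath{\#\mathrm{P}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\uu}{uu^{\mathsf T}}

\title{A Short Proof of the Hardness of Counting Edge Colorings\\
and of the Dichotomy for Domain Invariant Holant Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the dichotomy of Cai, Guo, and Williams for $\Holant(f)$, where $f$ is a complex-valued symmetric ternary function that is unchanged when the $\kappa\ge3$ domain elements are permuted. The proof covers planar graphs and yields the explicit list of tractable cases. It also shows that counting edge $\kappa$-colorings of planar $r$-regular graphs is \SP-hard whenever $\kappa\ge r\ge3$. The original argument uses an effective form of Siegel's Theorem, Galois theory, and a long case analysis. We replace the first two by an observation about perfect matchings of a $4$-cycle, and the third by the divisibility $\kappa^{m-1}\mid m^2$. As in the original, the only hardness result assumed is Vertigan's theorem on the Tutte polynomial of planar graphs. Every calculation can be done by hand.
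\end{abstract}

\section{Introduction}

Why should a family of counting problems, defined in the same way for every domain size, have extra tractable members at sizes $3$ and $4$ and nowhere else? Cai, Guo, and Williams~\cite{CGW} found such a family while settling the complexity of counting edge colorings. In this paper we prove their classification again by a much shorter route, on which the sizes $3$ and $4$ appear as the only $\kappa\ge3$ such that $\kappa^{m-1}$ divides $m^2$ for some $m\ge2$.

We first recall the setting. A \emph{signature} of arity $r$ on domain size $\kappa$ is a function $f:[\kappa]^r\to\CC$. If $f$ is symmetric in its inputs and $G$ is an $r$-regular graph, with loops and parallel edges allowed, put
\[
 \Holant(G;f)=\sum_{\sigma:E(G)\to[\kappa]}\ \prod_{v\in V(G)} f\bigl(\sigma|_{E(v)}\bigr),
\]
where $E(v)$ lists the edges at $v$. The problem of computing this sum is $\Holant(f)$, and its restriction to planar graphs is $\PlHolant(f)$. For example, let $\AD_{r,\kappa}$ be $1$ on tuples of $r$ distinct colors and $0$ on all other tuples. Then $\Holant(G;\AD_{r,\kappa})$ is the number of proper edge $\kappa$-colorings of $G$.

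\begin{theorem}[\cite{CGW}]\label{thm:coloring}
Let $\kappa\ge r\ge3$. Counting the edge $\kappa$-colorings of a planar $r$-regular graph is \SP-hard.
\end{theorem}

A signature is \emph{domain invariant} if renaming the colors does not change it. A symmetric, domain invariant ternary signature is written $\langle a,b,c\rangle$, where $a$, $b$, and $c$ are its values on triples with one, two, and three distinct entries. As in~\cite{CGW}, all weights are complex algebraic numbers.

\begin{theorem}[\cite{CGW}]\label{thm:simple}
For every $\kappa\ge3$ and all $a,b,c$, either $\Holant(\langle a,b,c\rangle)$ is computable in polynomial time or $\PlHolant(\langle a,b,c\rangle)$ is \SP-hard. Which alternative holds can be decided in polynomial time.
\end{theorem}

\noindent
Theorem~\ref{thm:main} is the explicit form, with the tractable cases listed.

To our knowledge, the proof in~\cite{CGW} is the only earlier one. It determines the integer points on a curve of genus $3$, studies the Galois groups of a family of quintics, analyzes two $9$-by-$9$ recurrence matrices, and treats thirteen exceptional families of signatures one at a time. None of this is needed here, and no result of~\cite{CGW} is assumed.

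Later work has gone in other directions. Cai and Govorov~\cite{CG} deduce hardness for simple graphs from Theorem~\ref{thm:coloring}. Li~\cite{Li} and, independently, Liu and Meng~\cite{LM} classify real symmetric ternary signatures on every domain when all unary signatures are free, and Li's hardness result holds for planar graphs. Theorem~\ref{thm:simple} has complex weights and no free signatures. Zhou~\cite{Zhou} gives a dichotomy for all complex Holant problems on finite domains. That proof is long, and its hard instances are not required to be planar.

Section~\ref{sec:outline} outlines the argument and says which ideas are borrowed. Section~\ref{sec:prelim} sets up coordinates and computes a few gadgets. Section~\ref{sec:coloring} proves Theorem~\ref{thm:coloring}, and Section~\ref{sec:tractable} gives the algorithms. Sections~\ref{sec:simplex} and~\ref{sec:roots} contain the remaining hardness arguments, which are assembled in Section~\ref{sec:main}.

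\section{Proof Outline and Techniques}\label{sec:outline}

We split $\CC^\kappa$ into the line spanned by the constant unit vector $u$ and its orthogonal complement $W$. A signature $\langle a,b,c\rangle$ then has three coordinates $A$, $B$, $C$, according to whether zero, one, or three inputs are $u$. These linear forms occur throughout~\cite{CGW} as abbreviations. Using them as coordinates makes all domain invariant binary signatures diagonal, with at most two eigenvalues. Every reduction starts from a loop model on medial graphs, which is a classical form of the Tutte polynomial~\cite{BKW} and is one of the two starting points in~\cite{CGW}.

\paragraph{Perfect matchings of a square}
Suppose $B\ne0$ and some binary gadget has nonzero eigenvalues whose ratio is not a root of unity. We replace each vertex of a medial graph by a $4$-cycle and extract one coefficient by interpolation. Only the two perfect matchings of each $4$-cycle survive, and they give the loop model regardless of $A$ and $C$ (Lemma~\ref{lem:square}). This takes the place of all of~\cite[\S7]{CGW}, including Siegel's Theorem and Galois theory. A plain $4$-cycle is used there for one signature on domain size $3$. Liu and Meng~\cite{LM} also isolate perfect matchings by extracting coefficients, with the help of free unary signatures.

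\paragraph{The simplex signature}
If $B=0$, or if no gadget produces $u$, then the problem is governed by the restriction of ternary equality to $W$, on domain size $\kappa$ or $\kappa+1$ respectively. The link between these two cases, and the use of a ladder with coprime eigenvalues, come from~\cite[\S8]{CGW}. We use the link in the opposite direction. The relations of the chromatic algebra of Fendley and Krushkal~\cite{FK} (see also~\cite{MPS}) then diagonalize the ladder in one line.

\paragraph{Divisibility in place of case analysis}
In the remaining case, the available eigenvalue ratios form a group of roots of unity. Following~\cite[\S9]{CGW}, we insert them into a pair of parallel edges. The analysis there compares absolute values and leaves many exceptions. We subtract two of the resulting ratios and observe that the difference is an algebraic integer. This forces $\kappa^{m-1}\mid m^2$ whenever the group has an element of order $m$, and one triangle gadget finishes the proof (Lemma~\ref{lem:torsion}). The arithmetic fact involved is of the Minkowski--Serre type studied by Silverberg and Zarhin~\cite{SZ}.

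\section{Preliminaries}\label{sec:prelim}

\subsection{Signatures and Gadgets}

We view a signature as a multilinear form on $\CC^\kappa$, which carries the bilinear product $v\cdot w=\sum_iv_iw_i$. An edge feeds the same basis vector to both of its ends and sums over the basis. The result is the same for every orthonormal basis. So we may also speak of signatures on a subspace with an orthonormal basis, and signatures that correspond under an isometry have the same Holant values. We write $I$ and $J$ for the identity and all-ones matrices.

A \emph{gadget} is a plane graph with signatures at its vertices and with dangling edges, or \emph{legs}, in its outer face. Summing over the internal edges gives a signature on the legs. A bare edge is a gadget with signature $I$. We call $g$ \emph{realizable} from $f$ if some gadget built from $f$ has signature a nonzero multiple of $g$. We may then use $g$ freely in instances of $\PlHolant(f)$, at the cost of a known nonzero factor. Signatures realizable from a domain invariant signature are domain invariant. Reductions are polynomial-time Turing reductions, with arithmetic in a fixed number field.

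A signature with left inputs $v_1,v_2$ and right inputs $w_1,w_2$, numbered from the top, is also an operator on the tensor square. Joining such gadgets in series multiplies the operators. Two examples are
\[
 \Id=(v_1\cdot w_1)(v_2\cdot w_2)\qquad\text{and}\qquad E=(v_1\cdot v_2)(w_1\cdot w_2).
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.6,semithick,dot/.style={circle,fill,inner sep=1.6pt}]
 \begin{scope}
  \draw (-1,0.7)--(1,0.7) (-1,-0.7)--(1,-0.7);
  \node at (0,-1.6) {$\Id$};
 \end{scope}
 \begin{scope}[xshift=4cm]
  \draw (-1,0.7) arc (90:-90:0.7);
  \draw (1,0.7) arc (90:270:0.7);
  \node at (0,-1.6) {$E$};
 \end{scope}
 \begin{scope}[xshift=8cm]
  \draw (-1,0.7)--(-0.4,0)--(-1,-0.7) (1,0.7)--(0.4,0)--(1,-0.7) (-0.4,0)--(0.4,0);
  \node[dot] at (-0.4,0) {}; \node[dot] at (0.4,0) {};
  \node at (0,-1.6) {$K$};
 \end{scope}
 \begin{scope}[xshift=12cm]
  \draw (-1,0.7)--(1,0.7) (-1,-0.7)--(1,-0.7) (0,0.7)--(0,-0.7);
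  \node[dot] at (0,0.7) {}; \node[dot] at (0,-0.7) {};
  \node at (0,-1.6) {$H$};
 \end{scope}
 \begin{scope}[xshift=16cm]
  \draw (-0.5,-0.5) rectangle (0.5,0.5);
  \foreach \s in {-1,1} \foreach \t in {-1,1} {
   \draw (0.5*\s,0.5*\t)--(0.95*\s,0.95*\t);
   \node[dot] at (0.5*\s,0.5*\t) {};
  }
  \node at (0,-1.6) {a square};
 \end{scope}
\end{tikzpicture}
\caption{Gadgets with four legs.}\label{fig:four}
\end{figure}

\subsection{Coordinates}

Fix $\kappa\ge3$. Let $u=\kappa^{-1/2}(1,\dots,1)^{\mathsf T}$, let $W=W_\kappa$ be the space of vectors with coordinate sum $0$, and let $P=I-\uu$ be the projection onto $W$. A domain invariant unary signature is a multiple of $u$. A domain invariant binary signature is a combination of $I$ and $J$, so it has the form
\[
 (s,t):=s\,\uu+tP .
\]
Put $D_x=(x,1)$, so that $D_1=I$ and $D_xD_y=D_{xy}$. The \emph{simplex signature} $\tau=\tau_\kappa$ is the form
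\[
 \tau(w,w',w'')=\sqrt\kappa\,\sum_i w_iw'_iw''_i \qquad\text{on } W.
\]
Let $[A,B,C]$ be the symmetric trilinear form $F$ on $\CC^\kappa$ such that, for $w,w',w''\in W$,
\begin{equation}\label{eq:vertex}
\begin{aligned}
 F(w,w',w'')&=A\,\tau(w,w',w''), &\qquad F(u,w,w')&=B\,(w\cdot w'),\\
 F(u,u,w)&=0, & F(u,u,u)&=C.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:coords}
We have $\sqrt\kappa\,\langle a,b,c\rangle=[A,B,C]$, where
\[
 A=a-3b+2c,\quad B=a+(\kappa-3)b-(\kappa-2)c,\quad C=a+3(\kappa-1)b+(\kappa-1)(\kappa-2)c.
\]
\end{lemma}

\begin{proof}
The value of $\langle a,b,c\rangle$ at $(i,j,k)$ is $A\delta_{ij}\delta_{jk}+(b-c)(\delta_{ij}+\delta_{jk}+\delta_{ik})+c$. On $W$ only the first term survives. Summing over $k$, which amounts to supplying the input $\sqrt\kappa\,u$, gives the matrix $BI+(2b+(\kappa-2)c)J=(C,B)$.
\end{proof}

We evaluate gadgets by expanding $D_x=x\,\uu+P$ on each edge, with $x=1$ on a plain edge. In each term, an edge is either \emph{cut}, in which case it has weight $x$ and feeds $u$ to both ends, or it is \emph{uncut} and ranges over $W$. The vertices are then read from~\eqref{eq:vertex}. In particular, a vertex with exactly one cut input joins its other two edges with weight $B$, and a vertex with exactly two cut inputs makes the term vanish. A closed curve of uncut edges has value $\operatorname{tr}P=\kappa-1$.

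\subsection{Signatures of Small Gadgets}

Let $K$ and $H$ be the operators on $W\otimes W$ shown in Figure~\ref{fig:four}, with $\tau$ at both vertices. A \emph{bigon} consists of two ternary vertices joined by two edges.

\begin{lemma}\label{lem:tau}
On $W$ we have $H=K+E-\Id$. With $\tau$ at every vertex, a vertex with a loop has signature $0$, the bigon is $\kappa-2$ times a bare edge, and the triangle is $(\kappa-3)\tau$.
\end{lemma}

\begin{proof}
An edge over $W$ contributes $P_{ij}=\delta_{ij}-1/\kappa$. Hence $K=\kappa\sum_i v_{1i}v_{2i}w_{1i}w_{2i}-E$. Likewise $H$ is the same sum minus $\Id$, which proves the relation. The loop gives $\sqrt\kappa\sum_iv_iP_{ii}=0$. Since $(P_{ij})^2=(1-2/\kappa)\delta_{ij}+\kappa^{-2}$, the bigon gives $\kappa\sum_{i,j}v_i(P_{ij})^2w_j=(\kappa-2)\,v\cdot w$. The triangle is $H=K+E-\Id$ attached to two inputs of $\tau$, so it equals $(\kappa-2)\tau+0-\tau$.
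\end{proof}

\begin{lemma}\label{lem:gadgets}
Assign $[A,1,C]$ to every ternary vertex.
\begin{enumerate}[label=\textup{(\alph*)}]
 \item A vertex with $u$ on one input has signature $D_C$.
 \item A vertex with a loop carrying $(s,t)$ has signature $(Cs+(\kappa-1)t)\,u$.
 \item The bigon whose two internal edges carry $D_x$ and $D_y$ has signature
 \[ \bigl(C^2xy+\kappa-1,\ \ x+y+(\kappa-2)A^2\bigr). \]
 \item The triangle whose three internal edges carry $D_x$ has signature
 \[ \bigl[\,3Ax+(\kappa-3)A^3,\ \ Cx^2+x+(\kappa-2)A^2,\ \ C^3x^3+\kappa-1\,\bigr]. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from~\eqref{eq:vertex} and domain invariance. In (c), if both legs receive $u$, then both internal edges are cut or neither is, which gives $C^2xy+\kappa-1$. If both legs lie in $W$, then one edge is cut or neither is, which gives $x+y+(\kappa-2)A^2$ by Lemma~\ref{lem:tau}.

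The signature in (d) is symmetric and domain invariant, so it is some $[A',B',C']$. Attaching $u$ to one leg gives $(C',B')$. By (a), this is the bigon carrying $D_{Cx^2}$ and $D_x$, so (c) gives $B'$ and $C'$. If all legs lie in $W$, then at most one internal edge is cut, and $A'=3Ax+(\kappa-3)A^3$ by Lemma~\ref{lem:tau}.
\end{proof}

\section{Counting Edge Colorings of Planar Regular Graphs}\label{sec:coloring}

\subsection{The Case \texorpdfstring{$\kappa=r$}{kappa = r}}

For a connected graph $G$ with vertex set $V$, the Tutte polynomial is
\[
 \mathrm T(G;x,y)=\sum_{S\subseteq E(G)}(x-1)^{k(S)-1}(y-1)^{k(S)+|S|-|V|},
\]
where $k(S)$ is the number of components of $(V,S)$. It is multiplicative over components, so the following special case of Vertigan's theorem may be stated for connected graphs.

\begin{theorem}[Vertigan~{\cite[Theorem~5.1]{Ver}}]\label{thm:vertigan}
Fix rationals $x,y>1$ with $(x-1)(y-1)>2$. Computing $\mathrm T(G;x,y)$ for connected planar graphs $G$ is \SP-hard.
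\end{theorem}

Let $G$ be a connected plane graph with $N\ge1$ edges. Its \emph{medial graph} $G_m$ has a vertex on each edge of $G$, and an edge for each corner of a face of $G$, joining the two edges that form the corner. It is a $4$-regular plane graph with $N$ vertices and $2N$ edges. Place $\Id+\lambda E$, on a space of dimension $n$, at every vertex of $G_m$. Orient it so that the two arcs of $E$ run alongside the corresponding edge of $G$. The resulting Holant value is the \emph{loop model} $L(G;n,\lambda)$.

\begin{lemma}\label{lem:loop}
For fixed integers $n\ge2$ and $\lambda\ge1$, computing $L(G;n,\lambda)$ is \SP-hard.
\end{lemma}

\begin{proof}
Choose $E$ at the edges in a set $S$ and $\Id$ at the others. The resulting closed curves bound a thin neighborhood of the plane graph $(V,S)$. By Euler's formula there are $2k(S)+|S|-|V|$ of them, and each has value $n$. Therefore
\[
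 L(G;n,\lambda)=\sum_S\lambda^{|S|}n^{2k(S)+|S|-|V|}=n\lambda^{|V|-1}\,\mathrm T(G;1+n/\lambda,\,1+n\lambda).
\]
Theorem~\ref{thm:vertigan} applies because $n^2>2$.
\end{proof}

The next gadget is from~\cite[\S4.1]{CGW}. Allowing $\lambda\ne1$ removes the interpolation used there.

\begin{proof}[Proof of Theorem~\ref{thm:coloring} for $\kappa=r$]
Take the graph of $H$, replace its vertical edge by $\kappa-2$ parallel edges, and assign $\AD_{\kappa,\kappa}$ to both vertices. The value is $(\kappa-2)!$ if the top legs and the bottom legs carry the same set of two colors, and $0$ otherwise. So, up to this factor, the operator acts as $J-I$ on the color pairs $(i,i)$, and it swaps $(i,j)$ with $(j,i)$ for $i\ne j$. Since $(J-I)^2=I+(\kappa-2)J$, its square is $\Id+(\kappa-2)E$. Now apply Lemma~\ref{lem:loop}.
\end{proof}

\subsection{The Case \texorpdfstring{$\kappa>r$}{kappa > r}}

Replace every vertex of $G_m$ by a square as in Figure~\ref{fig:four}. This gives a $3$-regular plane graph $G_\square$ with $4N$ vertices, $4N$ square edges, and $2N$ medial edges. Put $[A,B,C]$ at its vertices, $D_x$ on the square edges, and $D_y$ on the medial edges. The Holant value is a polynomial $Z(x,y)$ of degree at most $4N$ in each variable.

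\begin{lemma}\label{lem:square}
The coefficient of $x^{2N}y^0$ in $Z(x,y)$ is $B^{4N}L(G;\kappa-1,1)$.
\end{lemma}

\begin{proof}
This coefficient collects the terms in which no medial edge and exactly $2N$ square edges are cut. Every vertex meets an uncut medial edge, so in a nonzero term it meets at most one cut edge. The $2N$ cut edges thus form a perfect matching of the $4N$ vertices. Each vertex contributes $B$ and joins its two uncut edges. A square has two perfect matchings, and they connect its legs as $\Id$ and as $E$, on the space $W$ of dimension $\kappa-1$.
\end{proof}

\begin{corollary}\label{cor:square}
Suppose $B\ne0$ and $D_\xi$ is realizable from $[A,B,C]$, where $\xi$ is neither $0$ nor a root of unity. Then $\PlHolant([A,B,C])$ is \SP-hard.
\end{corollary}

\begin{proof}
Paths of copies of $D_\xi$ let us evaluate $Z(\xi^i,\xi^j)$ for $0\le i,j\le4N$. The powers of $\xi$ are distinct, so interpolation recovers $Z$. Apply Lemmas~\ref{lem:square} and~\ref{lem:loop}.
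\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coloring} for $\kappa>r$]
Join two copies of $\AD_{r,\kappa}$ by $r-1$ parallel edges, as in~\cite[\S4.2]{CGW}. The resulting matrix has diagonal entries $p=\frac{(\kappa-1)!}{(\kappa-r)!}$ and off-diagonal entries $q=\frac{(\kappa-2)!}{(\kappa-r-1)!}$, with $p>q>0$. So $D_\xi$ is realizable for $\xi=(p+(\kappa-1)q)/(p-q)>1$.

In each square of $G_\square$, choose two opposite edges and add $r-3$ parallel edges beside each of them. The graph is now $r$-regular and still planar. Put $\AD_{r,\kappa}$ at its vertices, $D_z$ on the new edges, and $D_x,D_y$ on the old edges as before. Substituting powers of $\xi$ for $x,y,z$, we recover the Holant value as a polynomial in three variables.

In the coefficient of $z^{2N(r-3)}$ every new edge is cut. With $u$ on $r-3$ inputs, $\AD_{r,\kappa}$ becomes a positive multiple of $\langle0,0,1\rangle$. So this coefficient is a known nonzero multiple of the polynomial $Z(x,y)$ for $\langle0,0,1\rangle$, which has $B=2-\kappa\ne0$. Lemmas~\ref{lem:square} and~\ref{lem:loop} finish the proof.
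\end{proof}

\section{Tractable Problems}\label{sec:tractable}

Let $m_3=3$, $m_4=2$, and $m_\kappa=1$ for $\kappa\ge5$. The tractable cases are the following.
\begin{enumerate}[label=(T\arabic*),leftmargin=4em]
 \item $B=0$, and either $A=0$ or $\kappa=3$.
 \item $B\ne0$, $A^2C=B^3$, and $C^{m_\kappa}=B^{m_\kappa}$.
\end{enumerate}
Both conditions are unchanged by scaling. If $B=0$, then in a nonzero term the edges at a vertex are all cut or all uncut. So a connected $3$-regular graph $G$ on $n$ vertices satisfies
\begin{equation}\label{eq:split}
 \Holant(G;[A,0,C])=C^n+A^n\Holant(G;\tau_\kappa).
\end{equation}

\begin{lemma}\label{lem:tractable}
If \textup{(T1)} or \textup{(T2)} holds, then $\Holant([A,B,C])$ is computable in polynomial time.
\end{lemma}

\begin{proof}
We may assume that the input $G$ is connected, with $n$ vertices. For (T1), by~\eqref{eq:split} it suffices to treat $\tau_3$. Let $\omega=e^{2\pi i/3}$. The basis $e_\pm=(1,\omega^{\pm1},\omega^{\pm2})/\sqrt3$ of $W_3$ satisfies $e_+\cdot e_+=e_-\cdot e_-=0$ and $e_+\cdot e_-=1$. Evaluating on this basis shows that $\tau_3=e_+^{\otimes3}+e_-^{\otimes3}$. Thus each vertex picks a sign, and neighbors must pick opposite signs. The value is $2$ if $G$ is bipartite and $0$ otherwise.

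For (T2), scale so that $B=1$ and put $x=1/A$. Then $C=x^2$ and $[A,1,C]=A\,[1,x,x^3]$. The signature $[1,x,x^3]$ is $[1,1,1]=\sqrt\kappa\,\langle1,0,0\rangle$ with $D_x$ on each input. Hence
\[
 \Holant(G;[A,1,C])=(A\sqrt\kappa)^n\sum_{\sigma:V(G)\to[\kappa]}\ \prod_{vv'\in E(G)}D_C\bigl(\sigma(v),\sigma(v')\bigr),
 \qquad D_C=I+\frac{C-1}{\kappa}J.
\]
If $C=1$, then the sum is $\kappa$. There are two other possibilities.
\begin{itemize}
 \item $\kappa=3$ and $C$ is a primitive cube root of unity. Then $C-1=C(C+2)$. Taking the colors in $\mathbb F_3$, we have $D_C(i,j)=\frac{C+2}{3}\,C^{(i-j)^2}$.
 \item $\kappa=4$ and $C=-1$. Taking the colors in $\mathbb F_2^2$, we have $D_C(i,j)=\frac12(-1)^{q(i-j)}$, where $q(s,t)=s^2+st+t^2$.
\end{itemize}
In both cases it remains to sum $C^{Q(\sigma)}$ over a vector space, where $Q$ is a quadratic form over $\mathbb F_3$ or $\mathbb F_2$. The usual reduction of a quadratic form by linear substitutions~\cite[\S6.2]{LN} takes polynomial time and writes $Q$ as a sum of forms on disjoint sets of at most two variables. The sum then factors.
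\end{proof}

\section{The Simplex Signature}\label{sec:simplex}

\begin{lemma}\label{lem:simplex}
For $\kappa\ge4$, the problem $\PlHolant(\tau_\kappa)$ is \SP-hard.
\end{lemma}

\begin{proof}
On $W\otimes W$ we have $E^2=(\kappa-1)E$, and Lemma~\ref{lem:tau} gives $K^2=(\kappa-2)K$ and $EK=KE=0$. So $\Pi_0=E/(\kappa-1)$, $\Pi_1=K/(\kappa-2)$, and $\Pi_2=\Id-\Pi_0-\Pi_1$ are idempotents with pairwise products $0$, and
\[
 H=K+E-\Id=(\kappa-2)\Pi_0+(\kappa-3)\Pi_1-\Pi_2 .
\]
Given a connected plane graph $G$ with $N$ edges, put $\alpha\Pi_0+\beta\Pi_1+\Pi_2$ at every vertex of $G_m$. The value is a polynomial $R(\alpha,\beta)=\sum_{i+j\le N}c_{ij}\alpha^i\beta^j$. Since $\kappa\Pi_0+\Pi_1+\Pi_2=\Id+E$, we have $R(\kappa,1)=L(G;\kappa-1,1)$. By Lemma~\ref{lem:loop}, it suffices to compute this number.

Put the ladder $H^{2s}$ at every vertex of $G_m$, for $s=1,\dots,(N+1)^2$. The oracle returns $\sum c_{ij}\mu_{ij}^s$, where $\mu_{ij}=(\kappa-2)^{2i}(\kappa-3)^{2j}\ne0$. Solving a Vandermonde system gives, for each distinct value $\mu$, the sum of those $c_{ij}$ with $\mu_{ij}=\mu$. The value $\mu$ determines $i$, because $\kappa-2\ge2$ is coprime to $\kappa-3$. So we can compute $\sum c_{ij}\kappa^i=R(\kappa,1)$.
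\end{proof}

Together with~\eqref{eq:split}, applied to each component, this settles the case $B=0$.

\begin{corollary}\label{cor:B=0}
If $\kappa\ge4$ and $A\ne0$, then $\PlHolant([A,0,C])$ is \SP-hard.
\end{corollary}

The same lemma covers the signatures that cannot produce $u$.

\begin{lemma}\label{lem:nounary}
Let $\kappa\ge3$. If $u$ is not realizable from $[A,1,C]$, then $\PlHolant([A,1,C])$ is \SP-hard.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gadgets}(b), every realizable $(s,t)$ satisfies $Cs+(\kappa-1)t=0$. The bare edge gives $C=1-\kappa$, so every realizable $(s,t)$ has $s=t$. For the plain bigon, this says $\kappa(\kappa-1)=2+(\kappa-2)A^2$. Hence $A=\varepsilon\sqrt{\kappa+1}$ with $\varepsilon=\pm1$.

Define an isometry from $\CC^\kappa$ onto $W_{\kappa+1}$ by
\[
 w\mapsto(\varepsilon w,0)\quad\text{for } w\in W_\kappa,\qquad
 u\mapsto\frac{(1,\dots,1,-\kappa)}{\sqrt{\kappa(\kappa+1)}}.
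\]
Pull back $\sqrt\kappa\,\tau_{\kappa+1}$ along this map. The four values in~\eqref{eq:vertex} are $\varepsilon\sqrt{\kappa+1}\,\tau_\kappa(w,w',w'')$, $w\cdot w'$, $0$, and $\frac{\kappa-\kappa^3}{\kappa(\kappa+1)}=1-\kappa$. So the pullback is $[A,1,C]$, and Lemma~\ref{lem:simplex} applies since $\kappa+1\ge4$.
\end{proof}

\section{Binary Signatures of Finite Order}\label{sec:roots}

It remains to treat the signatures for which $u$ is realizable but Corollary~\ref{cor:square} does not apply. The next lemma is all the number theory that this requires.

\begin{lemma}\label{lem:div}
Let $\kappa\ge3$ be an integer and let $\zeta$ be a root of unity of order $m\ge2$. Suppose that $(1-\eta)(1-\eta^{-1})/\kappa$ is an algebraic integer for every power $\eta$ of $\zeta$. Then $(\kappa,m)$ is $(3,3)$ or $(4,2)$.
\end{lemma}

\begin{proof}
Evaluating $1+X+\dots+X^{m-1}$ at $X=1$ gives $\prod_{j=1}^{m-1}(1-\zeta^j)=m$. So the product of the given algebraic integers over all $\eta\ne1$ is $m^2/\kappa^{m-1}$. This number is rational, hence an integer. For $m\ge4$ this is impossible, since $3^{m-1}>m^2$. For $m=3$ it forces $\kappa=3$, and for $m=2$ it forces $\kappa=4$.
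\end{proof}

\begin{lemma}\label{lem:torsion}
Let $\kappa\ge3$ and $F=[A,1,C]$. Suppose that $u$ is realizable from $F$, and that
\[
 \Gamma=\{x\ne0 : D_x\text{ is realizable from }F\}
\]
contains only roots of unity. Then \textup{(T2)} holds or $\PlHolant(F)$ is \SP-hard.
\end{lemma}

\begin{proof}
The set $\Gamma$ contains $1$, is closed under multiplication, and consists of roots of unity. So it is a group. It follows that
\begin{equation}\label{eq:ratio}
 \text{if $(s,t)$ is realizable and $s\ne0$, then } t/s\in\Gamma\cup\{0\}.
\end{equation}

We first show that $C\in\Gamma$. By Lemma~\ref{lem:gadgets}(a), $D_C$ is realizable, so we only have to exclude $C=0$. In that case we may take $x,y\in\{0,1\}$ in Lemma~\ref{lem:gadgets}(c). This realizes $(\kappa-1,\,t_j)$ with $t_j=(\kappa-2)A^2+j$ for $j=0,1,2$. By~\eqref{eq:ratio}, each $|t_j|$ is $0$ or $\kappa-1$. No $t_j$ is $0$, since an adjacent one would then have absolute value $1<\kappa-1$. So three distinct collinear points lie on a circle, which is impossible.

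Now let $\zeta\in\Gamma$, and take $x=\zeta/C$ and $y=\zeta^{-1}/C$ in Lemma~\ref{lem:gadgets}(c). The bigon has signature $(\kappa,\ \kappa\,h(\zeta)/C)$, where
\[
 h(\zeta)=\frac{\zeta+\zeta^{-1}+(\kappa-2)A^2C}{\kappa}.
\]
By~\eqref{eq:ratio}, $h(\zeta)\in\Gamma\cup\{0\}$. Therefore
\begin{equation}\label{eq:diff}
 h(1)-h(\zeta)=\frac{(1-\zeta)(1-\zeta^{-1})}{\kappa}=\frac{|1-\zeta|^2}{\kappa}
\end{equation}
is an algebraic integer for every $\zeta\in\Gamma$. By Lemma~\ref{lem:div}, an element $\zeta\ne1$ of $\Gamma$ has order $3$ with $\kappa=3$, or order $2$ with $\kappa=4$. In particular $C^{m_\kappa}=1$, and every such $\zeta$ satisfies $|1-\zeta|^2=\kappa$.

We finish by considering the three possibilities for $h(1)\in\Gamma\cup\{0\}$.
\begin{enumerate}
 \item Suppose $h(1)=1$. Then $A^2C=1$, so (T2) holds.
 \item Suppose $h(1)=\zeta\in\Gamma\setminus\{1\}$. Then~\eqref{eq:diff} gives $h(\zeta)=\zeta-1$, which has absolute value $\sqrt\kappa$. This contradicts $h(\zeta)\in\Gamma\cup\{0\}$.
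 \item Suppose $h(1)=0$, that is, $(\kappa-2)A^2C=-2$. Lemma~\ref{lem:gadgets}(d) with $x=1/C$ realizes $[A',0,\kappa]$, where
 \[
  A'=\frac AC\left(3-\frac{2(\kappa-3)}{\kappa-2}\right)=\frac{\kappa A}{(\kappa-2)C}\ne0 .
 \]
 If $\kappa\ge4$, then $\PlHolant(F)$ is \SP-hard by Corollary~\ref{cor:B=0}. If $\kappa=3$, then by~\eqref{eq:vertex} and Lemma~\ref{lem:tau}, the plain bigon on two copies of $[A',0,3]$ has signature $(9,A'^2)$. Here $|A'^2|=9|A|^2=18$, which contradicts~\eqref{eq:ratio}.\qedhere
\end{enumerate}
\end{proof}

\section{The Main Dichotomy}\label{sec:main}

We state the dichotomy with the tractable cases in the form given in~\cite[\S10]{CGW}.

\begin{theorem}\label{thm:main}
Let $\kappa\ge3$ and $f=\langle a,b,c\rangle$. In each of the following cases, where $\lambda\in\CC$ and $T\in\{I,\ \kappa I-2J\}$, the problem $\Holant(f)$ is computable in polynomial time:
\begin{enumerate}
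 \item $a=b=c$;
 \item $\kappa=3$ and $a=c$;
 \item $f=\lambda T^{\otimes3}\langle1,0,0\rangle$;
 \item $\kappa=3$ and $f=\lambda T^{\otimes3}\langle1,0,\omega\rangle$ with $\omega^3=1$;
 \item $\kappa=4$ and $f=\lambda T^{\otimes3}\langle\mu^2,1,\mu\rangle$ with $\mu=-1\pm2i$.
\end{enumerate}
In every other case, $\PlHolant(f)$ is \SP-hard. The listed cases are exactly those in which the coordinates $A,B,C$ of Lemma~\ref{lem:coords} satisfy \textup{(T1)} or \textup{(T2)}.
\end{theorem}

\begin{proof}
Under (T1) or (T2), the problem is tractable by Lemma~\ref{lem:tractable}. Suppose that neither holds. If $B=0$, then $A\ne0$ and $\kappa\ge4$, and Corollary~\ref{cor:B=0} gives hardness. Otherwise, scale so that $B=1$. If $u$ is not realizable, apply Lemma~\ref{lem:nounary}. If some $D_\xi$ is realizable with $\xi$ neither $0$ nor a root of unity, apply Corollary~\ref{cor:square}. In the remaining case, apply Lemma~\ref{lem:torsion}.

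It remains to match the two descriptions. We have $B-A=\kappa(b-c)$, so $A=B=0$ means $a=b=c$. When $\kappa=3$ we have $B=a-c$. Thus (T1) is the union of cases 1 and 2. These also contain the instances of cases 3--5 with $\lambda=0$ or $\omega=1$.

Up to a nonzero scalar, the solutions of (T2) are
\[
 [\pm1,1,1],\qquad [\pm\omega,1,\omega]\ \text{ with $\kappa=3$ and $\omega^3=1\ne\omega$},\qquad [\pm i,1,-1]\ \text{ with $\kappa=4$}.
\]
By Lemma~\ref{lem:coords}, the signatures $\langle1,0,0\rangle$, $\langle1,0,\omega\rangle$, and $\langle\mu^2,1,\mu\rangle$ have coordinates $(1,1,1)$, $(1-\omega)(\omega,1,\omega)$, and $\mp8i\,(\mp i,1,-1)$ respectively. Finally, $\kappa I-2J=\kappa D_{-1}$ sends $[A,B,C]$ to $-\kappa^3[-A,B,C]$, so the choice of $T$ is the choice of the sign of $A$. Hence (T2) is the rest of cases 3--5.
\end{proof}

Testing (T1) and (T2) takes a constant number of arithmetic operations and comparisons on $a,b,c,\kappa$, so Theorem~\ref{thm:simple} follows.

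\begin{thebibliography}{99}

\bibitem{BKW}
R.~J. Baxter, S.~B. Kelland, and F.~Y. Wu.
Equivalence of the Potts model or Whitney polynomial with an ice-type model.
\emph{J. Phys. A} 9:397--406, 1976.

\bibitem{CG}
J.-Y. Cai and A.~Govorov.
The complexity of counting edge colorings for simple graphs.
arXiv:2010.04910, 2020.

\bibitem{CGW}
J.-Y. Cai, H.~Guo, and T.~Williams.
The complexity of counting edge colorings and a dichotomy for some higher domain Holant problems.
In \emph{FOCS}, 2014. Section numbers refer to the full version, arXiv:1404.4020.

\bibitem{FK}
P.~Fendley and V.~Krushkal.
Link invariants, the chromatic polynomial and the Potts model.
arXiv:0806.3484, 2008.

\bibitem{Li}
Z.~Li.
A Holant$^*$ dichotomy for real symmetric signatures on every fixed finite domain.
arXiv:2612.22598, 2026.

\bibitem{LN}
R.~Lidl and H.~Niederreiter.
\emph{Finite Fields}. Cambridge University Press, second edition, 1997.

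\bibitem{LM}
C.~Liu and B.~Meng.
A Holant$^*$ dichotomy for a single real symmetric ternary signature on arbitrary finite domains.
arXiv:2612.34529, 2026.

\bibitem{MPS}
K.~Morrison, E.~Peters, and N.~Snyder.
Categories generated by a trivalent vertex.
arXiv:1501.06869, 2015.

\bibitem{SZ}
A.~Silverberg and Yu.~G. Zarhin.
Variations on a theme of Minkowski and Serre.
\emph{J. Pure Appl. Algebra} 111:285--302, 1996.

\bibitem{Ver}
D.~Vertigan.
The computational complexity of Tutte invariants for planar graphs.
\emph{SIAM J. Comput.} 35(3):690--712, 2005.

\bibitem{Zhou}
Y.~Zhou.
A dichotomy for complex-valued Holant problems on every finite domain.
arXiv:2612.25884, 2026.

\end{thebibliography}

\end{document}
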